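# A Short Proof of the Beurling Density Criterion for System Identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vlačić, Aubel, and Bölcskei showed that a Gaussian probing signal stably identifies every class of uniformly separated delay-Doppler systems whose upper Beurling class density is below $1/2$. We prove this theorem from the sub-mean value inequality for subharmonic functions and Young's convolution inequality. The argument uses no interpolation theorem, infinite product, $\bar\partial$-estimate, or duality. It gives the full statement, including uniformity over the class and the linear dependence on the mutual separation of the supports, for all $p\in[1,\infty)$. We also prove the converse directly, without assuming that the class is closed under weak limits.

## I. Introduction

A linear time-varying system with discrete delays $\tau$ and Doppler shifts $\nu$ responds to a signal $x$ with

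$$
(\mathcal H_\mu x)(t)=\sum_{\lambda=\tau+i\nu\in\Lambda}\alpha_\lambda\, e^{2\pi i\nu t}x(t-\tau),\qquad \mu=\sum_{\lambda\in\Lambda}\alpha_\lambda\delta_\lambda. \tag{1}
$$

To identify the system is to recover both the set $\Lambda$ and the weights $\alpha_\lambda$ from one such response. Aubel and Bölcskei [2] found that the threshold for this problem is Beurling density $1/2$. Vlačić, Aubel, and Bölcskei [1] then obtained a stability bound that holds uniformly over a class of systems and deteriorates only linearly as two supports approach each other. This paper gives a simpler proof of their result.

### A. Earlier approaches

The proof in [1] passes by duality to interpolation in the Bargmann-Fock space and follows the construction of Seip and Wallstén [3]. The union of two supports is matched with part of a lattice, the zeros of the Weierstrass $\sigma$-function are moved accordingly, and a Lagrange series is summed. Most of the work goes into a growth estimate, several pages long, for the perturbed infinite product.

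The shortest alternative known to us is the method of Berndtsson and Ortega-Cerdà [4]. It replaces the infinite product by a singular weight and obtains the interpolating function from Hörmander's $L^2$ existence theorem for $\bar\partial$. To reach the theorem of [1] this way, one must also track the constants for nearly colliding points, pass from $p=2$ to general $p$, and dualize.

### B. A direct approach

We do not construct interpolating functions. The short-time Fourier transform of the response to a Gaussian is a sum of Gaussian bumps centered at the points $\lambda$. Let $v$ be its modulus. We divide the bump at $\lambda$ by $z-\lambda$, sum again, and cancel the poles by a weight. The modulus $u$ of the result records $|\alpha_\lambda|$ in its value at $\lambda$. We show that

$$
u\le K*u+C\,\mathbb 1_{B_2(0)}*v,
$$

where the density condition makes $\|K\|_{L^1}<1$. The first term on the right can therefore be absorbed, in every $L^p$ at once.

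The weight, and its use in turning a density bound into subharmonicity, are taken from [4]. The rational function in our proof is, up to scaling, the classical Borel transform of an exponential sum [5, Ch. 5]. Deriving a priori bounds from a pointwise subharmonicity inequality is in the spirit of Berndtsson's work [6]. What we believe to be new is the convolution inequality above and the proof it yields. The sources of the ideas used for the converse are given in §V.

*Notation.* We identify $\mathbb R^2$ with $\mathbb C$, write $a\wedge b=\min\{a,b\}$, and let $B_R(z)$ be the closed disk with center $z$ and radius $R$. For subsets of $\mathbb C$, put

$$
\operatorname{rel}(\Lambda)=\sup_z\#(\Lambda\cap B_1(z)),\qquad
\operatorname{ms}(\Lambda_1,\Lambda_2)=\inf\{|\lambda_1-\lambda_2|:\lambda_j\in\Lambda_j,\ \lambda_1\ne\lambda_2\},
$$

and $\operatorname{sep}(\Lambda)=\operatorname{ms}(\Lambda,\Lambda)$, with $\inf\varnothing=\infty$.

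For $\lambda=\tau+i\nu$, let $(\pi(\lambda)x)(t)=e^{2\pi i\nu t}x(t-\tau)$. The short-time Fourier transform with Schwartz window $g$ is $\mathcal V_gy(z)=\langle y,\pi(z)g\rangle$. It satisfies $|\mathcal V_g\pi(\lambda)y|=|\mathcal V_gy|(\cdot-\lambda)$. With $\varphi(t)=2^{1/4}e^{-\pi t^2}$, the modulation space $M^p$ is the Banach space of tempered distributions for which $\|y\|_{M^p}=\|\mathcal V_\varphi y\|_{L^p(\mathbb C)}$ is finite [7, Ch. 11]. Subscripts on $\lesssim$ list the parameters on which the implied constant may depend. Throughout, $p\in[1,\infty)$.

## II. Contributions

### A. Operators and identifiability

We use the framework of [1]. For $s>0$, let $\mathscr M^p_s$ consist of the measures $\mu=\sum_{\lambda\in\Lambda}\alpha_\lambda\delta_\lambda$ with $\operatorname{sep}(\Lambda)\ge s$ and $\alpha\in\ell^p(\Lambda)$. The norm $\|\mu\|_p$ of a discrete measure is the $\ell^p$-norm of its weights. For $x\in M^1$, the series $\mathcal H_\mu x=\sum\alpha_\lambda\pi(\lambda)x$ converges in $M^p$; see §III.

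**Definition 1 (Stable identifiability).** A class $\mathscr H\subset\mathscr M_s^p$ is *identifiable by* $x\in M^1$ if there are $C_1,C_2>0$ such that any $\mu_1,\mu_2\in\mathscr H$, with supports $\Lambda_1,\Lambda_2$, satisfy

$$
C_1\big(\operatorname{ms}(\Lambda_1,\Lambda_2)\wedge1\big)\|\mu_1-\mu_2\|_p\le\|\mathcal H_{\mu_1}x-\mathcal H_{\mu_2}x\|_{M^p}\le C_2\|\mu_1-\mu_2\|_p. \tag{2}
$$

### B. The density criterion

**Definition 2 (Upper Beurling class density).** Write $n^+(\Lambda,L)=\sup_z\#\big(\Lambda\cap(z+[0,L]^2)\big)$. For a collection $\mathcal L$ of subsets of $\mathbb C$, set

$$
\mathcal D^+(\mathcal L)=\limsup_{L\to\infty}\ \sup_{\Lambda\in\mathcal L}\frac{n^+(\Lambda,L)}{L^2}.
$$

The main theorem is the following. It is [1, Thm. 1], with the endpoint $p=1$ added.

**Theorem 1 (Sufficiency).** *Let $\mathscr H\subset\mathscr M^p_s$ and $\mathcal L=\{\operatorname{supp}(\mu):\mu\in\mathscr H\}$. If $\mathcal D^+(\mathcal L)<1/2$, then $\mathscr H$ is identifiable by $\varphi$.*

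We obtain it from an estimate that assumes no separation and bounds each weight in terms of its own neighbors.

**Proposition 1.** *Let $\theta\in(0,1)$ and $R>0$, and suppose that $\Lambda\subset\mathbb C$ satisfies*

$$
\#(\Lambda\cap B_R(z))\le\theta\pi R^2\quad\text{for all }z\in\mathbb C. \tag{3}
$$

*Put $\kappa_\lambda=\prod_{\lambda'\in\Lambda\setminus\{\lambda\}}\big(\frac{|\lambda-\lambda'|}{R}\wedge1\big)$. Then, for all $\alpha\in\ell^p(\Lambda)$,*

$$
\|\{\kappa_\lambda\alpha_\lambda\}_{\lambda\in\Lambda}\|_{\ell^p}\lesssim_{\theta,R}\Big\|\sum_{\lambda\in\Lambda}\alpha_\lambda\pi(\lambda)\varphi\Big\|_{M^p}. \tag{4}
$$

The converse below is [1, Thm. 2], without the hypothesis made there that $\mathcal L$ is closed under weak limits. It plays no role in the proof of Theorem 1.

**Theorem 2 (Necessity).** *Let $\mathcal L$ be a translation-invariant collection of sets $\Lambda$ with $\operatorname{sep}(\Lambda)\ge s>0$. If the class*

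$$
\mathscr H(\mathcal L)^p=\Big\{\sum_{\lambda\in\Lambda}\alpha_\lambda\delta_\lambda:\Lambda\in\mathcal L,\ \alpha\in\ell^p(\Lambda)\Big\}
$$

*is identifiable by some $x\in M^1$, then $\mathcal D^+(\mathcal L)<1/2$.*

## III. Beurling Densities and Sums of Translates

We record two routine facts, both proved in the appendix. The first converts counts in squares to counts in disks.

**Lemma 1.** *If $n^+(\Lambda,L)\le\beta L^2$, then $\#(\Lambda\cap B_R(z))\le\beta\pi(R+2L)^2$ for all $z$ and $R$.*

The second is Schur's test. For a measurable $\Theta$ on $\mathbb C$, let $\|\Theta\|_W=\sum_{j\in\mathbb Z^2}\sup_{j+[0,1]^2}|\Theta|$.

**Lemma 2.** *Let $\operatorname{rel}(\Lambda)$, $\operatorname{rel}(\Omega)$, and $\|\Theta\|_W$ be finite, and put $S=\sum_{\lambda\in\Lambda}|\alpha_\lambda\Theta(\cdot-\lambda)|$. Then*

$$
\|S\|_{L^p}\le\operatorname{rel}(\Lambda)\|\Theta\|_W\|\alpha\|_{\ell^p},\qquad
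\|S\|_{\ell^p(\Omega)}\le\operatorname{rel}(\Omega)\operatorname{rel}(\Lambda)\|\Theta\|_W\|\alpha\|_{\ell^p}.
$$

The choice $\Theta=\mathcal V_\varphi x$ gives unconditional convergence of (1) in $M^p$, together with

$$
\Big\|\sum_{\lambda\in\Lambda}\alpha_\lambda\pi(\lambda)x\Big\|_{M^p}\le\operatorname{rel}(\Lambda)\|\mathcal V_\varphi x\|_W\|\alpha\|_{\ell^p}. \tag{5}
$$

For $x=\varphi$ the constant is finite because $|\mathcal V_\varphi\varphi(z)|=e^{-\pi|z|^2/2}$.

General probing signals occur only in Theorem 2. For them we use three textbook properties of $x\in M^1$ [7, Chs. 11–12, in particular Prop. 12.1.11]:

- $x\in L^2$;
- $\|\mathcal V_gx\|_W<\infty$ for every Schwartz function $g$;
- $z\mapsto\pi(z)x$ is continuous from $\mathbb C$ to $M^p$.

## IV. Proof of Theorem 1

We first establish the convolution inequality. Let $\Lambda$ be a *finite* set satisfying (3), and define

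$$
k(z)=\begin{cases}\frac12\big(|z|^2/R^2-1\big),&|z|\le R,\\ \log(|z|/R),&|z|\ge R,\end{cases}
\qquad d(z)=\frac{|z|}{R}e^{-k(z)},\qquad G(z)=\prod_{\lambda\in\Lambda}d(z-\lambda).
$$

The function $k$ is $C^1$, and its distributional Laplacian is $\Delta k=2R^{-2}\mathbb 1_{B_R(0)}$. Since $t\le te^{(1-t^2)/2}\le1$ on $[0,1]$, we have

$$
\frac{|z|}{R}\wedge1\le d(z)\le1. \tag{6}
$$

Given complex numbers $\{a_\lambda\}_{\lambda\in\Lambda}$, set

$$
v(z)=e^{-\pi|z|^2/2}\Big|\sum_{\lambda\in\Lambda} a_\lambda e^{\pi\lambda\bar z}\Big|,\qquad
u(z)=G(z)\,e^{-\pi|z|^2/2}\Big|\sum_{\lambda\in\Lambda}\frac{a_\lambda e^{\pi\lambda\bar z}}{z-\lambda}\Big|. \tag{7}
$$

The zeros of $G$ cancel the poles, so $u$ extends continuously to $\mathbb C$, with

$$
u(\lambda)=\frac{\sqrt e}{R}\,|a_\lambda|e^{\pi|\lambda|^2/2}\prod_{\lambda'\in\Lambda\setminus\{\lambda\}}d(\lambda-\lambda'),\qquad\lambda\in\Lambda. \tag{8}
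$$

Both $u$ and $v$ have Gaussian decay and thus belong to $L^p$.

**Lemma 3.** *Let $K(z)=\pi^{-1}e^{-\pi(1-\theta)|z|^2/2}\,\mathbb 1_{B_1(0)}(z)$. Then*

$$
u(w)\le(K*u)(w)+e^{\pi}\int_{B_2(w)}v\qquad\text{for all }w\in\mathbb C. \tag{9}
$$

*Proof.* By continuity, we may assume $w\notin\Lambda$. The translates $u(w+\cdot)$ and $v(w+\cdot)$ again have the form (7), with points $\lambda-w$ and coefficients $a_\lambda e^{\pi\lambda\bar w-\pi|w|^2/2}$. It therefore suffices to treat $w=0\notin\Lambda$. Put

$$
f(z)=\sum_{\lambda\in\Lambda}\frac{a_\lambda}{z-\lambda},\qquad h(z)=e^{\pi\theta|z|^2/2}\,G(z)\,|f(z)|.
$$

Then $h=|P|e^\psi$, where $P(z)=f(z)\prod_\lambda\frac{z-\lambda}{R}$ is a polynomial and $\psi(z)=\frac{\pi\theta}{2}|z|^2-\sum_\lambda k(z-\lambda)$. By (3),

$$
\Delta\psi(z)=2\pi\theta-2R^{-2}\,\#(\Lambda\cap B_R(z))\ge0.
$$

Hence $h=\exp(\log|P|+\psi)$ is subharmonic, and

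$$
u(0)=h(0)\le\frac1\pi\int_{B_1(0)}h. \tag{10}
$$

To bound $h$, we use the identity

$$
\frac1{z-\lambda}=\frac{e^{\pi(\lambda-z)\bar z}}{z-\lambda}+\pi\bar z\int_0^1e^{\pi t(\lambda-z)\bar z}\,\mathrm dt.
$$

Multiplying by $a_\lambda$, summing over $\lambda$, and using $G\le1$ in the second term gives

$$
G(z)|f(z)|\le e^{-\pi|z|^2/2}u(z)+\pi|z|\int_0^1e^{-\pi(t-t^2/2)|z|^2}v(tz)\,\mathrm dt.
$$

Consequently,

$$
h(z)\le\pi K(z)u(z)+\pi e^{\pi/2}\max_{B_1(0)}v,\qquad |z|\le1. \tag{11}
$$

Finally, for every $\zeta$, the function $z\mapsto e^{\pi|z|^2/2}v(\zeta+z)$ is the modulus of an antiholomorphic function, by the translation formula above. Its sub-mean value inequality yields $v(\zeta)\le\pi^{-1}e^{\pi/2}\int_{B_1(\zeta)}v$. The last term of (11) is thus at most $e^\pi\int_{B_2(0)}v$. As $K$ is even, inserting (11) into (10) proves (9). ∎

*Proof of Proposition 1.* We may assume that $\Lambda$ is finite. Indeed, passing to a finite subset preserves (3) and can only increase each $\kappa_\lambda$, and the finite sums converge in $M^p$ by (5).

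For $\lambda=\tau+i\nu$ and $z=\xi+i\omega$, a Gaussian integral gives

$$
\langle\pi(\lambda)\varphi,\pi(z)\varphi\rangle
=e^{\pi i(\nu-\omega)(\tau+\xi)}e^{-\pi|z-\lambda|^2/2}
=e^{\pi i(\tau\nu-\xi\omega)}e^{\pi\lambda\bar z-\pi|\lambda|^2/2-\pi|z|^2/2}.
$$

Choose $a_\lambda=\alpha_\lambda e^{\pi i\tau\nu-\pi|\lambda|^2/2}$ in (7). Then $\|v\|_{L^p}$ is the norm on the right of (4), while (6) and (8) give $\kappa_\lambda|\alpha_\lambda|\le R\,u(\lambda)$.

Since $\theta<1$, we have $\|K\|_{L^1}<1$. Young's inequality applied to (9), together with $\|u\|_{L^p}<\infty$, yields

$$
\|u\|_{L^p}\le\frac{4\pi e^\pi}{1-\|K\|_{L^1}}\,\|v\|_{L^p}. \tag{12}
$$

Next, (9) at $w=\lambda$ and Hölder's inequality give

$$
u(\lambda)^p\le\Big(e^\pi\int_{B_2(\lambda)}(u+v)\Big)^p\le(4\pi e^\pi)^p\int_{B_2(\lambda)}(u+v)^p.
$$

By (3), the overlap of the disks $B_2(\lambda)$ is bounded in terms of $R$. Summing over $\lambda$ and using (12), we get $\|u\|_{\ell^p(\Lambda)}\lesssim_{\theta,R}\|v\|_{L^p}$, which proves (4). ∎

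*Proof of Theorem 1.* Choose $\beta\in(0,1/2)$ and $L>0$ such that $n^+(\Lambda',L)\le\beta L^2$ for every $\Lambda'\in\mathcal L$. Then choose $R\ge1$ so large that $\theta:=2\beta(1+2L/R)^2<1$. These numbers depend only on $\mathcal L$.

Let $\mu_1,\mu_2\in\mathscr H$ have supports $\Lambda_1,\Lambda_2$, and write $\mu_1-\mu_2=\sum_{\lambda\in\Lambda}\alpha_\lambda\delta_\lambda$ with $\Lambda=\Lambda_1\cup\Lambda_2$. By Lemma 1, $\Lambda$ satisfies (3). In particular $\operatorname{rel}(\Lambda)\le\pi R^2$, so the upper bound in (2) follows from (5).

For the lower bound, fix $\lambda\in\Lambda$, say $\lambda\in\Lambda_1$. Any other point of $\Lambda$ at distance less than $s/2$ from $\lambda$ lies in $\Lambda_2$. There is at most one such point, since $\operatorname{sep}(\Lambda_2)\ge s$, and its distance from $\lambda$ is at least $\operatorname{ms}(\Lambda_1,\Lambda_2)$. Moreover, at most $\pi R^2$ factors of $\kappa_\lambda$ differ from $1$. Therefore

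$$
\kappa_\lambda\ge\frac{\operatorname{ms}(\Lambda_1,\Lambda_2)\wedge1}{R}\Big(\frac{s}{2R}\wedge1\Big)^{\pi R^2}.
$$

Proposition 1 now gives the lower bound in (2), with $C_1$ depending only on $s$, $\theta$, and $R$. ∎

## V. Proof of Theorem 2

In [1], necessity is reduced, by nested squares and weak limits, to two results of Gröchenig, Ortega-Cerdà, and Romero [8]: the non-uniform Balian-Low theorem and the independence of $p$ of the Riesz property. Here we prove the required strict density inequality directly, in $M^p$ and uniformly over the class.

The ingredients are adapted from known ones. Strictness comes from a dilation, as in [8], [9]. The localization follows Sjöstrand's commutator idea [10]. The dimension count is a version of the comparison argument of Ramanathan and Steger [11], applied to the expansions of Daubechies, Grossmann, and Meyer [12].

Fix $x\in M^1$. For $A,\sigma>0$, let $\mathcal R(A,\sigma)$ be the collection of all sets $\Gamma$ with $\operatorname{sep}(\Gamma)\ge\sigma$ such that

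$$
\Big\|\sum_{\lambda\in\Gamma}\alpha_\lambda\pi(\lambda)x\Big\|_{M^p}\ge A\|\alpha\|_{\ell^p}\quad\text{for all finitely supported }\alpha.
$$

This collection is translation-invariant, because $\pi(w)$ is an isometry of $M^p$ and $\pi(w)\pi(\lambda)$ is a unimodular multiple of $\pi(w+\lambda)$.

**Lemma 4.** *For all $A,\sigma>0$, we have $\mathcal D^+(\mathcal R(A,\sigma))\le1$.*

*Proof.* Let $b\in(0,1)$ and $\Omega=b\mathbb Z\times\mathbb Z$. Take a smooth $g$ supported in $[0,1]$ with $\sum_{j\in\mathbb Z}|g(\cdot-bj)|^2=1$. For $y\in L^2$, expanding each $y\,\overline{g(\cdot-bj)}$ in a Fourier series on $[bj,bj+1]$ gives $y=\sum_{\omega\in\Omega}\mathcal V_gy(\omega)\pi(\omega)g$. By (5),

$$
\|y\|_{M^p}\lesssim_{b,g}\|\mathcal V_gy\|_{\ell^p(\Omega)}. \tag{13}
$$

Let $\Gamma\in\mathcal R(A,\sigma)$, let $Q$ be a translate of $[0,L]^2$, and let $Q_r$ be the concentric square of side $L+2r$. Suppose that $\#(\Gamma\cap Q)>\#(\Omega\cap Q_r)$. By linear algebra, there is a nonzero $\alpha$ supported in $\Gamma\cap Q$ such that $y=\sum\alpha_\lambda\pi(\lambda)x$ satisfies $\mathcal V_gy=0$ on $\Omega\cap Q_r$. The remaining points of $\Omega$ are at distance greater than $r$ from $Q$. Thus (13) and Lemma 2 give

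$$
A\|\alpha\|_{\ell^p}\le\|y\|_{M^p}\lesssim_{b,g,\sigma}\big\|\mathbb 1_{\{|z|>r\}}\mathcal V_gx\big\|_W\,\|\alpha\|_{\ell^p}.
$$

This is impossible once $r$ exceeds a threshold independent of $\Gamma$ and $Q$. For such an $r$, we conclude that $n^+(\Gamma,L)\le b^{-1}(L+2r+1)^2$ for all $\Gamma$ and $L$. Let $L\to\infty$ and then $b\to1$. ∎

**Lemma 5.** *For all $A,\sigma>0$, there is an $\eta\in[1/2,1)$ such that $\eta\Gamma\in\mathcal R(A/4,\sigma/2)$ for every $\Gamma\in\mathcal R(A,\sigma)$.*

*Proof.* Put $\Theta_L(z)=|\mathcal V_\varphi x(z)|\,\big(2\wedge\frac{4|z|}{L}\big)^{1/p}$. By dominated convergence, $\|\Theta_L\|_W\to0$ as $L\to\infty$. Fix $L$ such that $\operatorname{rel}(\Lambda)\|\Theta_L\|_W\le A/4$ whenever $\operatorname{sep}(\Lambda)\ge\sigma/2$, and let $N$ bound $n^+(\Lambda,L)$ for all such $\Lambda$. By continuity, there is an $\eta\in[1/2,1)$ with

$$
\|\pi(z)x-\pi(z/\eta)x\|_{M^p}\le\frac{A}{2N}\quad\text{for all }z\in[0,L]^2. \tag{14}
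$$

Let $\Gamma\in\mathcal R(A,\sigma)$, let $\alpha$ be finitely supported in $\eta\Gamma$, and let $\chi_w$ be the indicator function of $w+[0,L]^2$. We claim that

$$
\Big\|\sum_\lambda\chi_w(\lambda)\alpha_\lambda\pi(\lambda)x\Big\|_{M^p}\ge\frac A2\|\chi_w\alpha\|_{\ell^p}\quad\text{for all }w\in\mathbb C. \tag{15}
$$

By translation invariance, it suffices to take $w=0$. Replacing each $\pi(\lambda)x$ by $\pi(\lambda/\eta)x$ then produces a sum of norm at least $A\|\chi_0\alpha\|_{\ell^p}$. By (14), it changes the sum by at most $\frac A2\|\chi_0\alpha\|_{\ell^p}$ in norm. This proves (15).

Now write $F_\lambda=\mathcal V_\varphi\pi(\lambda)x$ and $F=\sum\alpha_\lambda F_\lambda$, and take the $L^p(L^{-2}\mathrm dw\,\mathrm dz)$-norm in

$$
\sum_\lambda\chi_w(\lambda)\alpha_\lambda F_\lambda(z)=\chi_w(z)F(z)+\sum_\lambda\big(\chi_w(\lambda)-\chi_w(z)\big)\alpha_\lambda F_\lambda(z).
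$$

By (15), the left side has norm at least $\frac A2\|\alpha\|_{\ell^p}$. The first term on the right has norm $\|F\|_{L^p}$. For the second term, estimating the area of the symmetric difference of two squares gives

$$
L^{-2}\int_{\mathbb C}|\chi_w(\lambda)-\chi_w(z)|^p\,\mathrm dw\le2\wedge\frac{4|z-\lambda|}{L}.
$$

By Minkowski's inequality in $w$ and Lemma 2, its norm is therefore at most $\big\|\sum|\alpha_\lambda|\Theta_L(\cdot-\lambda)\big\|_{L^p}\le\frac A4\|\alpha\|_{\ell^p}$. Hence $\|F\|_{L^p}\ge\frac A4\|\alpha\|_{\ell^p}$. ∎

*Proof of Theorem 2.* For $\Lambda\in\mathcal L$, the union $\Gamma=\Lambda\cup(\Lambda+s/2)$ is disjoint and has $\operatorname{sep}(\Gamma)\ge s/2$. Applying (2) to measures supported in $\Lambda$ and in $\Lambda+s/2$ shows that $\Gamma\in\mathcal R(A,s/2)$, with $A=C_1(\frac s2\wedge1)$. Also, $n^+(\Gamma,L+s/2)\ge2n^+(\Lambda,L)$. Dilation by $\eta$ multiplies densities by $\eta^{-2}$, so Lemmas 5 and 4 yield

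$$
2\mathcal D^+(\mathcal L)\le\mathcal D^+(\mathcal R(A,s/2))\le\eta^2\,\mathcal D^+(\mathcal R(A/4,s/4))\le\eta^2<1. \qquad∎
$$

## Appendix: Proofs of Auxiliary Results

*Proof of Lemma 1.* Tile the plane by translates of $[0,L]^2$. The tiles that meet $B_R(z)$ lie in $B_{R+2L}(z)$, so there are at most $\pi(R+2L)^2/L^2$ of them. Each contains at most $\beta L^2$ points of $\Lambda$. ∎

*Proof of Lemma 2.* We may assume that $\Lambda$ and $\Omega$ are nonempty, so that $\operatorname{rel}(\Lambda),\operatorname{rel}(\Omega)\ge1$. A unit square fits in a disk of radius $1$, whence $\sum_{\lambda\in\Lambda}|\Theta(z-\lambda)|\le\operatorname{rel}(\Lambda)\|\Theta\|_W$. Hölder's inequality then gives

$$
S(z)^p\le\big(\operatorname{rel}(\Lambda)\|\Theta\|_W\big)^{p-1}\sum_{\lambda\in\Lambda}|\alpha_\lambda|^p\,|\Theta(z-\lambda)|.
$$

For the first bound, integrate over $z\in\mathbb C$ and use $\|\Theta\|_{L^1}\le\|\Theta\|_W$. For the second, sum over $z\in\Omega$ and use $\sum_{z\in\Omega}|\Theta(z-\lambda)|\le\operatorname{rel}(\Omega)\|\Theta\|_W$. ∎
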